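# Vertex collisions in general multi-soliton solutions of the Kadomtsev-Petviashvili II equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The junctions of a Kadomtsev-Petviashvili II soliton web can be viewed as spatially extended particles, called vertices. Conservation laws for their inelastic collisions have been known for the $(M,1)$ solutions, and only as relations between $t\to-\infty$ and $t\to+\infty$. Here they are obtained for all regular $(M,N)$ solutions with generic wave numbers, and at all times. Mass, momentum and angular momentum are conserved. The complete list of additive collision invariants is found. There are $(M-1)(M-2)$ independent ones, and each is the integral of a localized density that obeys an exact continuity equation. Energy in the $y$-direction is conserved once $X$-shaped vertices are given an explicit binding energy. A necessary and sufficient condition for a collision to be elastic is derived. Contrary to an earlier statement, momentum conservation in $(M,1)$ collisions does not determine the vertex mass. All masses that it allows are found, and uniqueness is recovered from collisions that involve an $X$-shaped vertex.

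## 1. Introduction

The solitons of the Kadomtsev-Petviashvili II (KP II) equation,

$$\partial_x\left(-4u_t+u_{xxx}+6uu_x\right)+3u_{yy}=0, \tag{1}$$

extend along lines, but the junctions at which they meet are localized. Zarmi [1] showed that the functional

$$R[u]=u^3+uu_{xx}-u_x^2 \tag{2}$$

turns each junction into a hump, a vertex, which moves like a free particle between collisions. For the $(M,1)$ solutions he found that the total mass, the momentum and the kinetic energy in the $y$-direction have the same values as $t\to\pm\infty$. The kinetic energy in the $x$-direction, in general, does not. He also argued that momentum conservation fixes the mass. The other inelastic collisions, the finite-time dynamics and the origin of the $x$-$y$ asymmetry were left open.

The shape of the webs is well understood [2-7], including their description by tilings of a polygon [5,6]. Recent work treats gases of line solitons [8] and modulations of single junctions [9]. To my knowledge, the conservation laws of [1] have not been extended.

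In this paper $R[u]$ is replaced by a density that equals it on $(M,1)$ solutions and remains conserved on the others. Two ideas are borrowed. The first is that a Hessian determinant integrates to the area of a Newton polygon [10], which has been used for intersecting solitons in gauge theory [11]. The second is Serre's use of the cofactor matrix of a Hessian as a mass-momentum tensor, and its link with Minkowski's problem [12,13].

Section 2 reviews the solutions and Section 3 constructs the vertex map. Sections 4-6 contain the main results. These hold for every regular solution with generic wave numbers; weaker conditions are given in Section 2.2.

1) The vertex density obeys exact Euler-type equations. Mass, momentum and angular momentum are constant at all times, and the center of mass moves uniformly.

2) The additive collision invariants are exactly those of Eq. (21), which contains two arbitrary antisymmetric functions. Each is the integral of an exactly conserved, localized density.

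3) The kinetic energy in the $y$-direction, minus an explicit binding energy of the $X$-shaped vertices, is conserved. No such correction exists in the $x$-direction.

4) Apart from single-junction solutions, a collision is elastic if and only if the nonzero minors that define the solution occur in complementary pairs.

5) Momentum conservation in $(M,1)$ collisions allows the infinite family of masses of Eq. (28), so the uniqueness statement of [1] needs correction. Up to a constant factor, only one mass is invariant under space-time inversion and conserves momentum in all $(M,N)$ collisions.

## 2. Review of line-soliton solutions

### 2.1 Construction

Let $k_1<\dots<k_M$, $M\ge3$, and let $A$ be an $N\times M$ matrix of rank $N$ with non-negative maximal minors $\Delta_I$. Denote by $\mathcal B$ the family of index sets $I$ with $\Delta_I>0$. Such a family is called a positroid. The regular $(M,N)$ solution is [3]

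$$u=2F_{xx},\qquad F=\log f,\qquad f=\sum_{I\in\mathcal B}c_Ie^{\theta_I},\qquad c_I=\Delta_I\prod_{i<j\in I}(k_j-k_i), \tag{3}$$

$$\theta_i=a_i\cdot r-s_it,\qquad r=(x,y),\qquad a_i=(-k_i,k_i^2),\qquad s_i=k_i^3. \tag{4}$$

The symbols $\theta_I$, $a_I$ and $s_I$ denote sums over $i\in I$. Every index is assumed to belong to some, but not all, members of $\mathcal B$, since otherwise it can be removed. Three known facts are used.

**(F1)** Given real weights $w_i$, the members of $\mathcal B$ of maximal total weight are those that meet every set $\{i:w_i\ge \text{const}\}$ in as many elements as possible. They form a direct sum of matroids, one on each level set of $w$ [14, Prop. 5.3].

**(F2)** The complements of the members of a positroid form a positroid. A positroid is determined by the numbers $\max_I|I\cap S|$, where $S$ runs over the cyclic intervals of $\{1,\dots,M\}$ [14, Props. 3.5, 5.6].

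**(F3)** If $c_I>0$ and the points $a_I$ are not collinear, the gradient of $\log\sum c_Ie^{a_I\cdot r}$ is a diffeomorphism of the plane onto the interior of their convex hull [15, Sec. 4.2].

### 2.2 Junctions

Along $r=vt$, as $t\to\sigma\infty$ with $\sigma=\pm$, the dominant terms of $f$ are those that maximize $\sigma(a_I\cdot v-s_I)$. If there are at least three, the pair $\nu=(\sigma,v)$ is a *junction*. It is incoming for $\sigma=-$ and outgoing for $\sigma=+$. Its dominant sets form a family $\mathcal B_\nu$.

The weights $\sigma(a_i\cdot v-s_i)$ are values of a cubic polynomial in $k_i$, so a level set has at most three elements. By (F1), $\mathcal B_\nu$ is a product of factors of three kinds: one index out of two, one out of three, or two out of three. All other indices are either always present or always absent. A factor that contains $i$ and $j$ places $v$ on the line

$$\ell_{ij}:\quad v_x-\lambda_{ij}v_y+h_{ij}=0,\qquad \lambda_{ij}=k_i+k_j,\qquad h_{ij}=k_i^2+k_ik_j+k_j^2>0. \tag{5}$$

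Different pairs give different lines. A junction lies on at least two of them. Hence there are finitely many junctions, and each polygon $P_\nu=\operatorname{conv}\{a_I:I\in\mathcal B_\nu\}$ has positive area.

Geometrically, the outgoing and incoming junctions are the lower and upper facets of the polytope $Q=\operatorname{conv}\{(a_I,s_I)\}\subset\mathbb R^3$, and $v$ is the slope of the facet. The polygons of either sign tile $P=\operatorname{conv}\{a_I\}$.

A single factor on $i<j<l$ gives a $Y$-shaped junction. It is denoted by $Y^\circ(ijl)$ for one index out of three and by $Y^\bullet(ijl)$ for two. Space-time inversion exchanges the two types. Both have

$$v=(k_ik_j+k_ik_l+k_jk_l,\ k_i+k_j+k_l). \tag{6}$$

Two factors on pairs $i<j$ and $l<n$ give an $X$-shaped junction, $X(ij|ln)$. The pairs are ordered so that $d=\lambda_{ln}-\lambda_{ij}>0$.

These two pairs never interlace (compare [3, Sec. 9]). Indeed, suppose $i<l<j<n$, and let $L$ be the set of indices that are always present. The Plücker relation gives

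$$\Delta_{Lij}\Delta_{Lln}=\Delta_{Lil}\Delta_{Ljn}+\Delta_{Lin}\Delta_{Llj}>0.$$

The weights of $Lij$ and $Lln$ average to the maximum. Both sets would therefore be dominant, which is a contradiction.

Two conditions appear below.

**(C1)** For each $\xi\ne0$, at most two members of $\mathcal B$ maximize $a_I\cdot\xi$. That is, no two external solitons run to infinity side by side.

**(C2)** Every junction is $Y$-shaped or $X$-shaped.

Results 1 and 4 require only (C1), which is assumed from now on. The conservation laws in results 2 and 3 also require (C2). Both conditions always hold for $N=1$ and $N=M-1$.

Call the wave numbers *generic* if no two of the lines (5) are parallel, and no three meet except for triples $\ell_{ij},\ell_{jl},\ell_{il}$. By (F1), both conditions then hold for every $A$. Generic sets are open and dense. To see this, note that among three pairs that do not form a triangle some index occurs only once, and varying its wave number destroys the concurrence.

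### 2.3 Collisions with four wave numbers

For $M=4$, the polytope $Q$ is an affine copy of the convex hull of the indicator vectors of $\mathcal B$. The sign of the junction $Y(ijl)$ is read from the cubic $-\sigma(k-k_i)(k-k_j)(k-k_l)$. At the fourth wave number, this cubic is positive if that index is present and negative if it is absent.

For $N=1$, $Q$ is a tetrahedron, and the collision is

$$Y^\circ(124)+Y^\circ(234)\ \to\ Y^\circ(123)+Y^\circ(134). \tag{7}$$

For $N=3$ it is the reverse process, with $Y^\bullet$ in place of $Y^\circ$. For $N=2$, the matrices

$$A_1=\begin{pmatrix}1&1&1&0\\0&0&1&1\end{pmatrix},\qquad A_2=\begin{pmatrix}1&1&1&0\\0&1&1&1\end{pmatrix} \tag{8}$$

have one vanishing minor each, $\Delta_{12}$ and $\Delta_{23}$ respectively. Then $Q$ is a pyramid over a parallelogram. For generic wave numbers there are four $Y$-shaped junctions and exactly one $X$-shaped junction (see also [2]). The pairs of the latter are $\{1,2\},\{3,4\}$ for $A_1$ and $\{1,4\},\{2,3\}$ for $A_2$. The collision generated by $A_1$ is

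$$X(12|34)+Y^\circ(123)+Y^\bullet(234)\ \to\ Y^\circ(124)+Y^\bullet(134). \tag{9}$$

The side on which $X$ appears is fixed by the equality of the areas of the two tilings.

## 3. Vertex maps

### 3.1 The vertex density

Let $\operatorname{Hess}F$ be the Hessian in $(t,x,y)$, and let cof denote the matrix of cofactors. Define

$$T=4\operatorname{cof}\operatorname{Hess}F=\begin{pmatrix}\rho&j^{\mathsf T}\\ j&S\end{pmatrix}. \tag{10}$$

The vertex density is the corner element,

$$\rho=4\left(F_{xx}F_{yy}-F_{xy}^2\right)=u\,\partial_x^{-2}u_{yy}-\left(\partial_x^{-1}u_y\right)^2, \tag{11}$$

where the integrals start at $x=-\infty$.

The numbers $p_I=c_Ie^{\theta_I}/f$ form a probability distribution on $\mathcal B$. The derivative of an average $\langle g\rangle$ with respect to $t$, $x$ or $y$ is the covariance of $g$ with the corresponding derivative of $\theta_I$. The Cauchy-Binet formula, applied to the matrix of mixed moments of $(1,g_1,g_2)$ and $(1,g_3,g_4)$, gives

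$$\operatorname{Cov}(g_1,g_3)\operatorname{Cov}(g_2,g_4)-\operatorname{Cov}(g_1,g_4)\operatorname{Cov}(g_2,g_3)=\sum_{\{I,J,L\}}p_Ip_Jp_L\,[g_1,g_2]\,[g_3,g_4]. \tag{12}$$

The sum runs over triples of distinct members of $\mathcal B$, and $[g_1,g_2]$ is the determinant of $(1,g_1,g_2)$ on the triple. In particular,

$$T=4\sum p_Ip_Jp_L\,\mathbf n\mathbf n^{\mathsf T},\qquad \mathbf n=\nabla(\theta_J-\theta_I)\times\nabla(\theta_L-\theta_I), \tag{13}$$

with space-time gradients. Thus $T$ is positive semidefinite, and it vanishes on a single soliton.

To compare $\rho$ with $R[u]$, put $K=\sum_{i\in I}k_i$ and $K'=\sum_{i\in I}k_i^2$. In terms of the cumulants of $K$, one has $u=2\kappa_2$, $u_x=-2\kappa_3$ and $u_{xx}=2\kappa_4$. Hence $R[u]=4(2\kappa_2^3+\kappa_2\kappa_4-\kappa_3^2)$, which is four times the covariance determinant of $(K,K^2)$. Therefore

$$R[u]=4\sum p_Ip_Jp_L\,[K,K^2]^2,\qquad \rho=4\sum p_Ip_Jp_L\,[K,K']^2. \tag{14}$$

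For $N=1$, for $N=M-1$, and at any $Y$-shaped junction, $K'$ equals $\pm K^2$ plus an affine function of $K$. In these cases $\rho=R[u]$.

### 3.2 Free single vertices

Restricting the sum in Eq. (3) to $\mathcal B_\nu$ gives a single-junction solution, which moves rigidly with velocity $v_\nu$. All its vectors $\mathbf n$ are parallel to $(1,v_\nu)$, so its tensor is

$$\rho_\nu(r-v_\nu t)\,(1,v_\nu)(1,v_\nu)^{\mathsf T}.$$

By (F3), its mass is $m_\nu=\iint\rho_\nu=4\operatorname{area}(P_\nu)$. Writing $V=V(ijl)=(k_j-k_i)(k_l-k_i)(k_l-k_j)$, one finds

$$m_Y=2V,\qquad m_X=4(k_j-k_i)(k_n-k_l)\,d. \tag{15}$$

The first expression is the mass of [1].

### 3.3 Collision processes

Call $W$ a *junction density* if it is a finite sum of terms $p_Ip_Jp_L\Phi(p)$, where $I,J,L$ are distinct and $\Phi$ is a polynomial. The elements of $T$, and $R[u]$, are examples. Let $W_\nu(r)$ be the same expression for the single-junction solution at $t=0$.

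Appendix I proves that there are constants $C,\delta>0$ such that $|W_\nu(r)|\le Ce^{-\delta|r|}$ and, for $\sigma t\ge0$,

$$\Big|W(t,r)-\sum_{\nu\text{ of sign }\sigma}W_\nu(r-v_\nu t)\Big|\le Ce^{-\delta(|t|+|r|)}. \tag{16}$$

A junction density is thus localized at all times, and it separates into free vertices at an exponential rate.

## 4. Vertex dynamics

Each row of the cofactor matrix of a Hessian is the vector product of two gradients, and so has zero divergence [12]. Hence

$$\rho_t+\nabla\cdot j=0,\qquad j_t+\nabla\cdot S=0. \tag{17}$$

These are Euler equations with velocity field $j/\rho$. The pressure tensor $S-jj^{\mathsf T}/\rho$ is positive semidefinite, by Eq. (13), and vanishes for a free vertex.

Integrate Eqs. (17) against $1$, $x$ and $y$. There are no boundary terms, by Eq. (16). Since $S$ is symmetric, the quantities

$$\iint\rho,\qquad \iint j,\qquad \iint(\rho r-tj),\qquad \iint(xj_y-yj_x) \tag{18}$$

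are independent of time. The first equals $4\operatorname{area}(P)$.

Let $r_\nu$ be the centroid of $\rho_\nu$. By Eq. (16), the four constants equal

$$\sum m_\nu,\qquad \sum m_\nu v_\nu,\qquad \sum m_\nu r_\nu,\qquad \sum m_\nu\, r_\nu\times v_\nu, \tag{19}$$

whether the sums run over the incoming or the outgoing vertices. This proves result 1.

Condition (C1) cannot be dropped. For $A_2$ with $k_1+k_4=k_2+k_3$, the base of the pyramid is vertical. The outer area vectors of an outgoing and an incoming facet are $\frac m4(v,-1)$ and $\frac m4(-v,1)$, respectively. The area vectors of all the facets sum to zero, so the total vertex momentum changes by a nonzero amount.

Nor can $\rho$ be replaced by $R[u]$. At $X(12|34)$, put $b=k_2-k_1$ and $b'=k_4-k_3$. On each triple,

$$|[K,K^2]|\le bb'(b+b')<bb'd=|[K,K']|.$$

By Eq. (14), $R[u]<\rho$ at this junction, whereas $R[u]=\rho$ at the $Y$-shaped ones. Hence $\iint R[u]$ is not conserved in the collision (9).

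## 5. Collision kinematics

### 5.1 The complete list of collision invariants

Fix generic wave numbers $k_1,\dots,k_M$, with $M\ge4$, and consider all solutions built from subsets of them. Assign a number $\phi$ to each junction type $Y^\circ(ijl)$, $Y^\bullet(ijl)$ and $X(ij|ln)$. Call $\phi$ a *collision invariant* if its incoming and outgoing sums agree for every solution.

For an antisymmetric array $\omega_{ij}$, write

$$\omega(ijl)=\omega_{ij}+\omega_{jl}+\omega_{li},\qquad \omega(ij|ln)=\omega_{jn}-\omega_{jl}-\omega_{in}+\omega_{il}. \tag{20}$$

*The collision invariants are exactly the functions*

$$\phi(Y^\circ)=\omega(ijl)+\tilde\omega(ijl),\qquad \phi(Y^\bullet)=\omega(ijl)-\tilde\omega(ijl),\qquad \phi(X)=2\,\omega(ij|ln), \tag{21}$$

*with $\omega$ and $\tilde\omega$ antisymmetric. In every solution that obeys (C1) and (C2), each of them is the integral of an exactly conserved junction density.*

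#### 5.1.1 Construction of the conserved densities

Let $q_i=\sum_{I\ni i}p_I$, and consider the one-form

$$\alpha=\sum_{i,j}\omega_{ij}\,q_i\,dq_j+3\sum_{i,j}\tilde\omega_{ij}\,q_i(1-q_i)\,dq_j. \tag{22}$$

In space-time, write $d\alpha=D\,dy\wedge dx+G_1\,dt\wedge dy+G_2\,dx\wedge dt$. Since this form is closed,

$$D_t+\nabla\cdot G=0. \tag{23}$$

By Eq. (12), $D$, $G_1$ and $G_2$ are junction densities. Therefore $\iint D$ is constant. By Eq. (16), it equals $\sum_\nu\iint D_\nu$ for either sign of the junctions.

It remains to compute $\iint D_\nu$. For a single-junction solution, the vector $q$ lies in the triangle or parallelogram $\Pi_\nu\subset\mathbb R^M$ spanned by the indicator vectors of $\mathcal B_\nu$. The linear map $q\mapsto\sum q_ia_i$ takes $\Pi_\nu$ one-to-one onto $P_\nu$, and takes $q$ to $(F_x,F_y)$. By (F3) and Stokes' theorem,

$$\iint D_\nu=\oint_{\partial\Pi_\nu}\alpha,$$

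where the boundary is traversed clockwise as seen in $P_\nu$.

Let $e_i$ be the unit vectors of $\mathbb R^M$. Up to translation, the path is $e_i\to e_j\to e_l\to e_i$ for $Y^\circ$, and its negative for $Y^\bullet$. For $X$, its first two sides are $e_j-e_i$ and $e_n-e_l$.

The first sum in Eq. (22) has a constant exterior derivative, whose value on vectors $U,U'$ is $2\sum\omega_{ij}U_iU'_j$. It contributes $\omega(ijl)$ for either triangle, and $2\omega(ij|ln)$ for the parallelogram.

For the second sum, consider a side along which index $i$ is replaced by $j$. There $q_j=z$ and $q_i=1-z$, while every other coordinate is $0$ or $1$. The contribution of this side is

$$6\tilde\omega_{ij}\int_0^1z(1-z)\,dz=\tilde\omega_{ij}.$$

The totals are $\tilde\omega(ijl)$ for $Y^\circ$, $-\tilde\omega(ijl)$ for $Y^\bullet$, and $0$ for $X$. This gives Eq. (21).

#### 5.1.2 There are no other invariants

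Let $\phi$ be a collision invariant, with values $\phi^\circ$ on $Y^\circ$. Define an antisymmetric array by $\omega^\circ_{1j}=0$ and $\omega^\circ_{ij}=\phi^\circ(1ij)$ for $1<i<j$. The collision (7) on the indices $1,i,j,l$ gives

$$\phi^\circ(ijl)=\phi^\circ(1ij)+\phi^\circ(1jl)-\phi^\circ(1il)=\omega^\circ(ijl).$$

The $(4,3)$ collisions give an array $\omega^\bullet$ in the same way.

Subtract from $\phi$ the invariant (21) with $\omega=\frac12(\omega^\circ+\omega^\bullet)$ and $\tilde\omega=\frac12(\omega^\circ-\omega^\bullet)$. The remainder vanishes on all $Y$-shaped junctions. Every non-interlacing $X$ is the only $X$-shaped junction of one of the solutions (8). Hence the remainder vanishes there as well.

An invariant is therefore determined by its values on $Y^\circ(1ij)$ and $Y^\bullet(1ij)$, and these can be chosen freely. The number of independent invariants is $2\binom{M-1}{2}=(M-1)(M-2)$. This proves result 2.

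### 5.2 Energy

For $\omega^{(a,b)}_{ij}=k_i^ak_j^b-k_j^ak_i^b$, the quantity $\omega^{(a,b)}(ijl)$ is the determinant $\det(1,k^a,k^b)$ on the three wave numbers. By Eq. (6),

$$\omega^{(1,2)}(ijl)=V,\quad \omega^{(1,3)}(ijl)=Vv_y,\quad \omega^{(2,3)}(ijl)=Vv_x,\quad \omega^{(1,4)}(ijl)=V(v_y^2-v_x). \tag{24}$$

The first three, with $\tilde\omega=0$, reproduce mass and momentum. The choice $\omega=0$, $\tilde\omega=2\omega^{(1,2)}$ gives a further law: the total mass of the $Y^\circ$ vertices minus that of the $Y^\bullet$ vertices is conserved.

Now take $\omega=\omega^{(1,4)}+\omega^{(2,3)}$ and $\tilde\omega=0$. The resulting invariant is

$$E_Y=\tfrac12mv_y^2,\qquad E_X=\tfrac12mv_y^2-\frac{mZ}{2d^2},\qquad Z=(k_i-k_l)(k_i-k_n)(k_j-k_l)(k_j-k_n). \tag{25}$$

The first expression follows from Eq. (24). For the second, put

$$U_a=k_j^a-k_i^a,\qquad U'_a=k_n^a-k_l^a,\qquad U_{ab}=U_aU'_b-U_bU'_a.$$

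Then $m=4U_{12}$, $v_y=U_{13}/U_{12}$ and $E_X=2(U_{14}+U_{23})$. With $\lambda=k_i+k_j$ and $\pi=k_ik_j$, one has

$$(U_1,U_2,U_3,U_4)=U_1\,(1,\ \lambda,\ \lambda^2-\pi,\ \lambda^3-2\lambda\pi),$$

and similarly for the primed pair. Substitution yields

$$U_{12}(U_{14}+U_{23})-U_{13}^2=-(U_1U_1')^2\left[(\pi'-\pi)^2-d(\lambda\pi'-\lambda'\pi)\right]. \tag{26}$$

The bracket is the resultant of $k^2-\lambda k+\pi$ and $k^2-\lambda'k+\pi'$, which is $Z$. This proves Eq. (25).

Since the pairs do not interlace, $Z>0$. Every $X$-shaped vertex thus has a positive binding energy, $mZ/2d^2$. By Section 5.1.2, Eq. (25) is the only invariant that equals $\frac12mv_y^2$ on the $Y$-shaped vertices.

As an example, take the collision (9) with $k_i=i$:

| | vertex | $m$ | $v$ | $\frac12mv_y^2$ | binding energy |
|---|---|---|---|---|---|
| in | $X(12\vert34)$ | 16 | $(31/2,\,15/2)$ | 450 | 6 |
| in | $Y^\circ(123)$ | 4 | $(11,6)$ | 72 | 0 |
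| in | $Y^\bullet(234)$ | 4 | $(26,9)$ | 162 | 0 |
| out | $Y^\circ(124)$ | 12 | $(14,7)$ | 294 | 0 |
| out | $Y^\bullet(134)$ | 12 | $(19,8)$ | 384 | 0 |

On both sides the mass is $24$, the momentum is $(396,180)$ and the energy is $678$.

In the $x$-direction, a $Y$-shaped vertex has

$$\tfrac12mv_x^2=\det(1,k^3,k^4)+\det(k,k^2,k^4). \tag{27}$$

The first term has the form (21). In the collision (7), the sum of the second terms changes by

$$-\det(1,k,k^2,k^4)=-(k_1+k_2+k_3+k_4)\prod_{i<j}(k_j-k_i).$$

This collision has no $X$-shaped vertex, so no binding energy can compensate for the change. This completes result 3.

The asymmetry noted in [1] is therefore algebraic. By Eq. (21), an invariant of a $Y$-shaped vertex is a sum of functions of two wave numbers. The polynomial $\frac12mv_y^2$ is such a sum, whereas $\frac12mv_x^2$ contains monomials in all three.

### 5.3 Elastic collisions

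Call a collision *elastic* if the incoming and outgoing lists of pairs $(m,v)$ coincide. If $Q$ is flat, the solution is a single, rigidly moving junction. *In all other cases, the collision is elastic if and only if $\mathcal B$ is closed under taking complements.*

By (C1), $Q$ has no vertical facet. The area vectors listed in Section 4 show that the collision is elastic exactly when $Q$ and $-Q$ have the same outer area vectors. By Minkowski's theorem, these vectors determine a convex polytope with nonempty interior up to translation [16, Sec. 8.1]. Hence the collision is elastic exactly when $Q$ is centrally symmetric. This is clearly so if $\mathcal B$ is closed under complements.

Conversely, let $Q$ be centrally symmetric, and put $\gamma_i=(a_i,s_i)$. Take $\xi\in\mathbb R^3$ off the planes $\xi\cdot(\gamma_i-\gamma_j)=0$, which are distinct for distinct pairs. By (F1), the weights $\xi\cdot\gamma_i$ have a unique maximizer $I(\xi)$. Central symmetry implies that $\gamma_{I(\xi)}+\gamma_{I(-\xi)}$ is independent of $\xi$.

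Let $\xi$ cross one of the planes, so that the weight of $j$ overtakes that of $i$. By (F1), the only possible change in $I(\xi)$ is that $j$ replaces $i$. The only possible change in $I(-\xi)$ is that $i$ replaces $j$. As the sum is constant, both changes occur or neither does. The sum of the indicator vectors of $I(\xi)$ and $I(-\xi)$ is therefore constant too.

A small perturbation of the weight $-(k-k_i)^2$ makes $i$ the heaviest index. Then $i\in I(\xi)$ and $i\notin I(-\xi)$. Since $i$ is arbitrary, $I(-\xi)$ is always the complement of $I(\xi)$.

Finally, any cyclic interval $S$ is the set of heaviest indices for some quadratic weight, and so for nearby admissible $\xi$. By (F1),

$$\max_I|I^c\cap S|=|S|-|I(-\xi)\cap S|=|I(\xi)\cap S|=\max_I|I\cap S|.$$

By (F2), $\mathcal B$ coincides with the family of its complements. This proves result 4.

The condition implies $M=2N$, as expected in [1]. However, $M=2N$ is not sufficient, as Eq. (9) shows. The same condition on the minors appears in [7] for solutions that have identical solitons as $y\to\pm\infty$.

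## 6. Unique role of the mass (15)

Now regard the mass as an unknown function of the junction type. No continuity or positivity is assumed. Let $g[s_i,s_j,s_l]$ denote the second divided difference of a function $g$. Appendix II proves the following three statements, which make up result 5.

*(a) A mass conserves momentum in all $(M,1)$ collisions if and only if, for some function $g$,*

$$m(ijl)=V(ijl)\;g[k_i^3,k_j^3,k_l^3]. \tag{28}$$

*(b) If the total mass is conserved as well, then $m$ is a constant multiple of $V$.*

*(c) For a generic set of at least four wave numbers, a mass conserves momentum in all $(M,N)$ collisions if and only if*

$$m=\beta\,m_0+\varepsilon\,V\,g[k_i^3,k_j^3,k_l^3]. \tag{29}$$

*Here $m_0$ is given by Eq. (15), $\beta$ is a constant, and $\varepsilon=1,-1,0$ for $Y^\circ,Y^\bullet,X$. If the mass is invariant under space-time inversion, then $m=\beta m_0$.*

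The mass of [1] corresponds to $g(s)=2s^2$. The choice $g(s)=s^3$ gives

$$m=V\,(k_i^3+k_j^3+k_l^3).$$

This is a polynomial that vanishes when two wave numbers coincide, so it meets the requirements imposed in [1]. For $k_i=i$, the masses in Eq. (7) are $438$ and $198$ before the collision, and $72$ and $552$ after it. The momentum is $(11280,4848)$ on both sides, although the total mass changes.

The gap in [1] is at its Eq. (II.10), which has more solutions than the one listed there. An example is $C_1[y,x]=6x^5+3x^2y^3$. Statements (b) and (c) give two ways of restoring uniqueness.

## 7. Concluding comments

The particle picture of [1] extends to all regular line-soliton solutions with generic wave numbers, and it holds throughout the collision. The extension requires replacing $R[u]$ by the Hessian determinant $\rho$ and giving the $X$-shaped vertices a binding energy. Eq. (21) then exhausts the additive conservation laws that depend only on the types and wave numbers of the vertices.

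Two matters are not settled here. Compound junctions, which occur for special wave numbers, are covered by results 1 and 4 but not by the classification (21). Also, the pressure in Eqs. (17) is given explicitly in terms of $f$, but not by an equation of state in terms of $\rho$ and $j$.

## Appendix I. Separation into free vertices

It is enough to prove Eq. (16) for one term, $W=p_Ip_Jp_L\Phi(p)$. Define

$$\psi(t,r)=3\max_{H\in\mathcal B}\theta_H-\theta_I-\theta_J-\theta_L\ \ge0.$$

Then $|W|\le Ce^{-\psi}$. The function $\psi$ is convex and positively homogeneous of degree one. It vanishes only where $I$, $J$ and $L$ all maximize $\theta_H$.

By (C1), $\psi(0,r)>0$ for $r\ne0$. For $\sigma t>0$, the zeros of $\psi$ lie on the rays $r=v_\nu t$ of those junctions that contain $I$, $J$ and $L$. The zero set is convex and there are finitely many junctions, so there is at most one such junction of sign $\sigma$.

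If there is none, homogeneity gives $\psi\ge\delta(|t|+|r|)$ for $\sigma t\ge0$. All the $W_\nu$ of sign $\sigma$ vanish, and Eq. (16) follows.

Suppose there is one, $\nu$. The other junctions of sign $\sigma$ then contribute nothing. Put $r'=r-v_\nu t$. After a term common to all $H$ is subtracted,

$$\theta_H=a_H\cdot r'-\eta_H|t|, \tag{I.1}$$

where $\eta_H=0$ for $H\in\mathcal B_\nu$, and $\eta_H\ge\eta>0$ otherwise. Hence

$$\psi\ge\psi_\nu(r')=3\max_{H\in\mathcal B_\nu}a_H\cdot r'-(a_I+a_J+a_L)\cdot r'. \tag{I.2}$$

If $\psi_\nu$ vanished at some $r'\ne0$, Eq. (I.1) would make $I,J,L$ dominant at that $r'$ for all large $|t|$. This would give zeros of $\psi$ off the ray. Therefore $\psi_\nu\ge\delta|r'|$, and both $|W|$ and $|W_\nu(r')|$ are bounded by $Ce^{-\delta|r'|}$.

For small $\epsilon$ and $|r'|\le\epsilon|t|$, Eq. (I.1) shows that the probabilities of the full solution and of the single-junction solution differ by $O(e^{-\eta|t|/2})$. The same then holds for $W-W_\nu$. For $|r'|>\epsilon|t|$, each of the two terms is bounded by $Ce^{-\delta|r'|}$. Since $|t|+|r|\le C(|t|+|r'|)$, Eq. (16) follows with a smaller $\delta$.

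## Appendix II. Momentum conservation and vertex mass

**Statement (a), sufficiency.** For any $g$,

$$V\,g[s_1,s_2,s_3]\,(v_x,v_y)=-\sum_{(ij)=(12),(23),(31)}\frac{g(s_j)-g(s_i)}{s_j-s_i}\,\big(k_j^2-k_i^2,\ k_j-k_i\big). \tag{II.1}$$

By cyclic symmetry, it suffices to compare the coefficients of $g(s_1)$. On the left, the coefficient is $(k_3-k_2)\,v/(h_{12}h_{13})$. On the right, it is

$$\left(\frac{\lambda_{12}}{h_{12}}-\frac{\lambda_{13}}{h_{13}},\ \frac1{h_{12}}-\frac1{h_{13}}\right).$$

These agree, because $h_{1j}=\lambda_{1j}v_y-v_x$ by Eq. (5). Each component of the momentum thus has the form $\omega(ijl)$. By Section 5.1.1, it is conserved in every $(M,1)$ collision.

**Statement (a), necessity.** Put $\mu=m/V$. Momentum conservation in Eq. (7) gives two linear equations for the four values of $\mu$. The equations are independent, because $v(123)$ and $v(124)$ are distinct points of the line $\ell_{12}$, which misses the origin.

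The solution space is therefore two-dimensional. By sufficiency, it is spanned by $\mu=1$ and $\mu=s_i+s_j+s_l$. Hence:

> Within any quadruple, the value of $\mu$ on the triple that omits $l$ is an affine function of $s_l$.

Fix two wave numbers, labelled $1$ and $2$. Define $g(s_1)=g(s_2)=0$, and $g(s_l)=(s_l-s_1)(s_l-s_2)\,\mu(12l)$ for the other wave numbers. The difference $\mu-g[\cdot,\cdot,\cdot]$ has the same affine property, and it vanishes on all triples that contain both $1$ and $2$.

An affine function with two zeros vanishes identically. The quadruples $\{1,2,i,j\}$ therefore show that the difference vanishes on all triples that contain $1$ or $2$. The quadruples $\{1,i,j,l\}$ then show that it vanishes on all triples. This proves Eq. (28).

**Statement (b).** In Eq. (7), the total mass is conserved for $\mu=1$. For $\mu=s_i+s_j+s_l$, it changes by $-\prod_{i<j}(k_j-k_i)\ne0$. Mass conservation thus forces $\mu$ to be constant on each quadruple. Any two triples are linked by a chain of quadruples, so $\mu$ is constant.

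**Statement (c).** Suppose that momentum is conserved in all collisions. By the $(4,1)$ and $(4,3)$ collisions, both $m^\circ$ and $m^\bullet$ have the form (28). Put $\bar m=m^\circ+m^\bullet$. Combining the momentum balance of Eq. (9) with those of the $(4,3)$ and $(4,1)$ collisions, respectively, gives

$$m_Xv_X=(\bar mv)(124)-(\bar mv)(123)=(\bar mv)(134)-(\bar mv)(234). \tag{II.2}$$

The velocities $v_X$, $v(123)$ and $v(124)$ lie on $\ell_{12}$, where the linear function $(\lambda_{12}v_y-v_x)/h_{12}$ equals $1$. Apply this function to the first equality. Apply the corresponding function for $\ell_{34}$ to the equality between $m_Xv_X$ and the last expression. The result is

$$m_X=\bar m(124)-\bar m(123)=\bar m(134)-\bar m(234). \tag{II.3}$$

Thus $\bar m$ obeys mass conservation in Eq. (7). By (b), $\bar m=4\beta V$ for some constant $\beta$. This gives Eq. (29) on the $Y$-shaped junctions.

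The right-hand side of Eq. (29) conserves momentum in all collisions. For its first term this follows from Section 4. For its second term it follows from Eq. (II.1) and Eq. (21) with $\omega=0$.

The difference between the two sides of Eq. (29) therefore has a conserved momentum that vanishes on all $Y$-shaped junctions. By Section 5.1.2, that momentum vanishes on the $X$-shaped junctions too. Since $v_X\ne0$, Eq. (29) holds there as well. Finally, invariance under space-time inversion means $m^\circ=m^\bullet$, which removes the second term.
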